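\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\ra}{\dashrightarrow}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}

\title{The structure of foliations defined by quasi-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonavero and H\"oring attach an algebraic foliation to a family of quasi-lines and a general point of a projective manifold. They ask whether it comes from a fibration over a manifold with exactly one quasi-line through two general points. We give a necessary and sufficient condition in every dimension, and we determine the ranks for which their symmetry assumption suffices. For foliations of rank two the fibration always exists unless the manifold is unirational. In dimension three we obtain a complete classification: apart from fibrations over the plane, the only examples are certain cyclic quotients of $\PP^3$ and intersections of two quadrics.
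\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A smooth rational curve $l$ on a complex projective manifold $X$ of dimension $n\geq 2$ is a \emph{quasi-line} if its normal bundle is $\sO_{\PP^1}(1)^{\oplus n-1}$. Every rationally connected manifold contains one after suitable blow-ups \cite[Thm.2.3]{IN03}. A finite number $e(X,l)$ of deformations of $l$ join two general points, and a finite number $e_0(X,l)$ have a given general tangent direction. These numbers see the birational geometry of $X$.

\begin{theorem}\label{thmIN} \cite[Prop.3.1]{IN03}
If $e(X,l)=1$, then $X$ is rational. If $e_0(X,l)=1$, then $X$ is unirational.
\end{theorem}

To study the case $e(X,l)>1$, Bonavero and H\"oring \cite{BH11} introduced the smallest foliation $\sF_x$ tangent to all the quasi-lines through a general point $x$. Its leaves are algebraic, and it has rank one exactly when $e(X,l)=1$. They proposed that a foliation $\sF_x\neq T_X$ should be explained by a fibration which reduces the situation to the case $e=1$. The purpose of this paper is to decide when this is true, and to find out what happens otherwise.

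\subsection{Setup and main results}

Let $r$ be the rank of $\sF_x$, and let $F_{x,y}$ be the closure of its leaf through a general point $y$. \emph{We assume throughout that $r<n$.} The central problem of \cite{BH11} is the following.

\begin{question}\label{question} \cite[Question 1.3]{BH11}
Is there a rational fibration $\varphi:(X,l)\ra(X',l')$, where $l'$ is a quasi-line with $e(X',l')=1$, such that the general leaves of $\sF_x$ are the preimages of deformations of $l'$?
\end{question}

We call $(X,l)$ \emph{symmetric} if $F_{x,y}=F_{y,x}$ for general $x$ and $y$. This necessary condition is \cite[Assumption 1.4]{BH11}. For symmetric pairs Bonavero and H\"oring construct the fibration if $r=n-1$, or if the singular locus of $\sF_x$ has dimension $r-1$ at $x$ \cite[Prop.1.8, Thm.1.6]{BH11}. They had no example of a non-symmetric pair. Their one result on such pairs is a bound for $e(X,l)$ in dimension three \cite[Thm.1.9]{BH11}.

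Our main tool requires no hypothesis of this kind. We differentiate the first integrals of $\sF_x$ with respect to $x$. The derivatives define a canonical map
\[
\lambda: F_{x,y}\ra\PP^h
\]
with non-degenerate image, which sends the quasi-lines through $x$ isomorphically onto lines. The integer $h=h(X,l)\geq 1$ is defined in \ref{defh}. It answers the question.

\begin{theorem}\label{thmA}
Let $X$ be a projective manifold containing a quasi-line $l$.
\begin{enumerate}
\item[a)] The fibration of Question \ref{question} exists if and only if $h(X,l)=1$.
\item[b)] If $r=1$ or $r=n-1$, every symmetric pair has $h(X,l)=1$. For all $n$ and $r$ with $2\leq r\leq n-2$ there is a symmetric pair for which the fibration does not exist.
\end{enumerate}
\end{theorem}

We also show that $(X,l)$ is symmetric if and only if the general leaf is smooth at $x$, and that the space of leaves of $\sF_x$ is then rational (Proposition \ref{propsym}). When the leaves are surfaces, the absence of the fibration has strong consequences.

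\begin{theorem}\label{thmB}
Suppose that $r=2$, the dimension $n\geq 3$ being arbitrary. Then one of the following holds.
\begin{enumerate}
\item[a)] The fibration of Question \ref{question} exists.
\item[b)] The pair $(X,l)$ is symmetric and $X$ is rational.
\item[c)] We have $e_0(X,l)=1$ or $e(X,l)=2$, and $X$ is unirational.
\end{enumerate}
\end{theorem}

Our main result is the classification in dimension three, where $r=2$ is the only case with $e(X,l)>1$ and $\sF_x\neq T_X$. For $k\geq 2$ let $J_k$ be the quotient of $\PP^3$ by the group of matrices $\mathrm{diag}(1,1,\zeta,\zeta)$ with $\zeta^k=1$.

\begin{theorem}\label{thmC}
Let $X$ be a smooth projective threefold containing a quasi-line $l$, and suppose that $r=2$. Then one of the following holds.
\begin{enumerate}
\item[a)] There is a rational fibration $(X,l)\ra(\PP^2,\mathrm{line})$, and the general leaves are preimages of lines.
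\item[b)] The pair $(X,l)$ is equivalent to $J_k$ with the image of a general line, and $e(X,l)=k$.
\item[c)] The pair $(X,l)$ is equivalent to $(X_0,\mathrm{conic})$, where $X_0=Q_0\cap Q_1\subset\PP^5$ is a normal complete intersection of two quadrics and the binary form $\det(sQ_0+tQ_1)$ is not a square. Here $e(X,l)=2$.
\end{enumerate}
Conversely, all the pairs in {\rm b)} and {\rm c)} have $r=2$ and are not symmetric.
\end{theorem}

The conics in c) are described in Example \ref{exquadrics}. The variety $J_2$ belongs to both b) and c). So non-symmetric pairs exist, and in dimension three we know all of them.

\begin{corollary}\label{cor}
Let $(X,l)$ be as in Theorem \ref{thmC}.
\begin{enumerate}
\item[a)] If $(X,l)$ is not symmetric, then $X$ is rational, and every ample divisor $H$ satisfies the sharp inequality $e(X,l)\leq (H\cdot l)^3/H^3$.
\item[b)] If $X$ has Picard number one, then $X$ is a smooth intersection of two quadrics in $\PP^5$ and $l$ is a conic.
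\end{enumerate}
\end{corollary}

The bound in \cite[Thm.1.9]{BH11} is sixteen times larger. We do not obtain a list of the exceptions to Question \ref{question} in dimension at least four, and our methods say nothing when $\sF_x=T_X$.

Differentiation with respect to a general point is the technique of Ein, K\"uchle and Lazarsfeld \cite{EKL95}, and $\lambda$ is a version of the classical characteristic system of a family of subvarieties. In dimension three we also use Penrose's twistor correspondence. Quotients of projective space appear as a source of quasi-lines in \cite[Ex.2.7]{BBI00}. The conics on a smooth intersection of two quadrics are known to be quasi-lines with $e=2$ \cite{Ion05}, and have been studied as twistor lines \cite{Hur85, Hit21}.

\subsection{Notation and basic definitions}

We work over $\C$, and $\PP(V)$ is the space of lines in $V$. Let $\sH$ be the smooth irreducible variety of dimension $2n-2$ parametrising the deformations of $l$ which are quasi-lines. From now on a quasi-line is a member of $\sH$, and $l$ is a general one. We write $e=e(X,l)$, $e_0=e_0(X,l)$ and $c=n-r$.

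As in \cite{IV03}, two pairs are \emph{equivalent} if their quasi-lines correspond under an isomorphism of Zariski neighbourhoods. Singularities away from the quasi-line play no role, since we can resolve them. A \emph{rational fibration} $(X,l)\ra(X',l')$ is a dominant rational map with irreducible general fibres, possibly points, which is regular along $l$ and maps $l$ isomorphically onto $l'$.

Let $U\subset\sH\times X$ be the universal curve, $\sH_x$ its fibre over $x\in X$, and $U_2=U\times_\sH U$. The map $U\to X$ is smooth. Since $N_{l/X}(-2)$ has no cohomology, evaluation gives an \emph{\'etale} morphism
\begin{equation}\label{etale}
U_2\longrightarrow \Bl_\Delta(X\times X)
\end{equation}
of degree $e$. In particular no fibre has more than $e$ points. On the diagonal it is the tangent map $U\to\PP(T_X)$, of degree $e_0$.

Fix $x$, and let $\tilde X$ be the blow-up of $X$ at $x$, with exceptional divisor $E=\PP(T_xX)$. A tilde denotes a strict transform. By \eqref{etale} the universal curve $\Gamma_x\to\sH_x$ is \'etale over $\tilde X$. Hence a general quasi-line avoids any given subset of codimension two in $X$, and the strict transform of a general member of any component of $\sH_x$ avoids any given subset of codimension two in $\tilde X$.

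We use two facts from \cite[Sect.2]{BH11}. First, $F_{x,y}$ is built from $y$ by repeatedly adding quasi-lines which join $x$ to the general point of the variety already constructed, and it contains all $e$ quasi-lines through $x$ and $y$. Secondly, the leaves form an algebraic family. Let $Z\subset X\times\mathrm{Chow}(X)$ be the closure of the set of pairs $(x,[F_{x,y}])$. It is irreducible of dimension $n+c$, and its general fibre $Z_x$ over $X$ is the space of leaves of $\sF_x$. We denote by $\sL$ the image of $Z$ in $\mathrm{Chow}(X)$.

Unless stated otherwise, $(l,x,y)$ is a general point of $U_2$ and $Y=F_{x,y}$. Since $U_2$ is irreducible, whatever we prove for $l$ holds for each of the $e$ quasi-lines through $x$ and $y$.

\section{The linear system associated to a leaf}

\subsection{Construction of the linear system}

Choose a transcendence basis $f=(f_1,\ldots,f_c)$ of $\C(Z)$ over $\C(X)$, and view it as a rational map $f:X\times X\ra\C^c$. The general leaves of $\sF_x$ are the components of the general fibres of $f(x,\cdot)$. There is a rational map $g:U\ra\C^c$ such that
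\[
f(x,y)=g(l,x)\qquad\text{on } U_2 .
\]
The map $g(\cdot,x)$ is a submersion at $[l]\in\sH_x$, and $\Gamma_x\to\tilde X$ is \'etale. Hence $f(x,\cdot)$ is regular and submersive along $\tilde l$. It follows that $\tilde Y$ is smooth along $\tilde l$ and that $N_{\tilde l/\tilde Y}$ is trivial. Moreover the restriction $f_0$ of $f(x,\cdot)$ to $E$ is a submersion at the point $\tilde l\cap E$. We regard $f_0$ as a homogeneous map of degree zero on $T_xX$.

For $\xi\in T_xX$ we set
\[
u_\xi(y)=df_{(x,y)}(\xi,0)\in\C^c .
\]
This is a rational function of $y\in X$. Everything rests on the following computation.

\begin{lemma}\label{lemaffine}
Let $\tau:l\to\PP^1$ be a coordinate with $\tau(x)=0$, and put $v=\partial/\partial\tau\in T_xX$. Then
\[
u_\xi|_l=\mathrm{const}-\frac{(df_0)_v(\xi)}{\tau}.
\]
\end{lemma}

\begin{proof}
Trivialise $N_{l/X}$ over $\{\tau\neq\infty\}$ so that its global sections are the $a+\tau b$ with $a,b\in T_xX/\C v$. Let $\bar\xi$ be the class of $\xi$. A tangent vector to $U$ at $(l,x)$ is a pair $(\nu,\xi)$, where $\nu$ is a section with $\nu(x)=\bar\xi$. Lift the vector $(\xi,0)$ at $(x,y)$ to $U_2$. The corresponding section has value $\bar\xi$ at $x$ and vanishes at $y$, so it is $(1-\tau/\tau(y))\bar\xi$. Therefore
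\[
u_\xi(y)=dg(\bar\xi,\xi)-\tau(y)^{-1}dg(\tau\bar\xi,0).
\]
The section $\tau\bar\xi$ is tangent to $\sH_x$, and it moves the direction $v$ by $\bar\xi$. So $dg(\tau\bar\xi,0)=(df_0)_v(\xi)$.
\end{proof}

\begin{definition}\label{defh}
Let $\Lambda\subset\C(Y)$ be the vector space spanned by $1$ and the components of all the $u_\xi|_Y$. We put $h=h(X,l)=\dim\Lambda-1$ and denote by $\lambda:Y\ra\PP^h$ the map defined by $\Lambda$. We also set
\[
\kappa=\{\xi\in T_xX \mid u_\xi|_Y \text{ is constant}\}.
\]
\end{definition}

Another transcendence basis is an algebraic function of $x$ and $f$, so the chain rule shows that $\Lambda$ and $\kappa$ do not depend on $f$. Concretely $\lambda(y)=[1:u(y)]$, where $u(y)$ is the linear map $\xi\mapsto u_\xi(y)$, and $\PP^h$ is the span of the image in $\PP(\C\oplus\Hom(T_xX,\C^c))$. The vanishing of the first coordinate defines the \emph{hyperplane at infinity}.

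\begin{proposition}\label{proplambda}
\begin{enumerate}
\item[a)] The map $\lambda$ is regular on $\tilde Y$ along $\tilde l$, and maps $\tilde l$ isomorphically onto a line. It sends $[v]=\tilde l\cap E$ to the point at infinity $[0:(df_0)_v]$.
\item[b)] The space $\kappa$ lies in $\ker (df_0)_v$, which has dimension $r$.
\item[c)] Trivialise the normal bundle of $Y$ generically by $f(x,\cdot)$. Then the characteristic map identifies $T_{[Y]}\sL$ with
\[
V=\{\eta-u_\xi|_Y \mid \eta\in\C^c,\ \xi\in T_xX\}.
\]
In particular $\dim\sL=n+c-\dim\kappa$. If $c=1$, the map $\lambda$ depends only on $[Y]\in\sL$, up to a projective transformation.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts a) and b) follow from Lemma \ref{lemaffine}, applied to $l$ and its neighbours in $\sH_x$, since $(df_0)_v$ is surjective. For c), note that $(x,f)$ are local coordinates on $Z$. Differentiating the equation $f(x,y)=\mathrm{const}$ shows that the tangent vector $(\xi,\eta)$ induces the normal vector field $\eta-u_\xi$ on $Y$. At a general point the map $Z\to\sL$ is a submersion, and the characteristic map of a family of distinct subvarieties is injective.
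\end{proof}

\subsection{Examples}

The next two examples prove the last sentence of Theorem \ref{thmC}.

\begin{example}\label{exjoin}
Write $J_k=\PP^3/G$. The group $G$ fixes two skew lines and acts freely elsewhere. A general line is disjoint from the fixed lines and from its own translates, so its image is a quasi-line. Let $\hat x,\hat y$ be lifts of general points $x,y$. The quasi-lines through $x$ and $y$ are the images of the lines $\langle\gamma\hat x,\hat y\rangle$ with $\gamma\in G$, so $e=k$.

The orbit $G\hat x$ spans the transversal $L_x$ to the two fixed lines through $\hat x$. Hence $F_{x,y}$ is the image of the plane $\langle L_x,\hat y\rangle$, and $r=2$. The planes lying over $F_{x,y}$ contain $L_x$, and those over $F_{y,x}$ contain $L_y$. These two lines are disjoint, so the pair is not symmetric.
\end{example}

\begin{example}\label{exquadrics}
Let $X_0$ be as in Theorem \ref{thmC},c). A general quadric $Q$ of the pencil is smooth, and contains two three-dimensional families of planes. Monodromy exchanges them because the discriminant is not a square. So these planes cut out an irreducible family of conics on $X_0$, of dimension four. By Kleiman's transversality theorem on $Q$, the general conic is smooth and avoids any given subset of dimension at most one, for instance $\mathrm{Sing}\,X_0$.

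The line through general points $x,y\in X_0$ lies on exactly one member $Q_{x,y}$ of the pencil, the one whose bilinear form vanishes at $(x,y)$. This member is not constant, because $X_0$ spans $\PP^5$. Hence it is smooth, and exactly two of its planes contain the line. So the general conic is very free. Its anticanonical degree is four, so it is a quasi-line, with $e=2$. As $y\mapsto Q_{x,y}$ is a first integral of $\sF_x$, we have $r=2$.

Suppose that the pair is symmetric. Since $Q_{x,y}=Q_{y,x}$, this quadric is then constant on $Y\times Y$, so it contains the linear span of $Y$. Thus $Y$ is a plane and $X_0$ contains the line $\langle x,y\rangle$, which is absurd.
\end{example}

\section{The symmetry of the leaves}

\begin{proposition}\label{propsym}
The following are equivalent.
\begin{enumerate}
\item[a)] The pair $(X,l)$ is symmetric.
\item[b)] We have $\dim\sL=2c$, that is $\dim\kappa=r$.
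\item[c)] The general leaf $Y$ of $\sF_x$ is smooth at $x$.
\end{enumerate}
In this case $F_{x',y'}=Y$ for general $x',y'\in Y$, a general vector of $T_xX$ lies in exactly one of the spaces $T_xY$, and $Z_x$ is rational.
\end{proposition}

\begin{proof}
The fibre of $X\times X\ra\sL$ over $[Y]$ has dimension $2n-\dim\sL$ and lies in $Y\times Y$. So b) holds if and only if $F_{x',y'}=Y$ for general $x',y'\in Y$. This implies a). Conversely, a) gives
\[
Y=F_{x,x'}=F_{x',x}=F_{x',y'} .
\]
As observed in \cite[Prop.3.1]{BH11}, a) implies c), because $x$ is a general point of $F_{y,x}$.

Assume c). Then $Y$ is smooth along $l$, and the triviality of $N_{\tilde l/\tilde Y}$ gives $N_{l/Y}\simeq\sO(1)^{\oplus r-1}$. So each of the $e$ quasi-lines through $x$ and $y$ deforms inside $Y$ to pass through any nearby pair $x',y'\in Y$. By \eqref{etale} there are no further quasi-lines through $x'$ and $y'$. Hence all quasi-lines through two general points of $Y$ lie in $Y$. The construction of the leaves gives $F_{x',y'}\subset Y$, with equality for dimension reasons. This is b).

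Finally, the general fibre of the dominant map $E\ra Z_x$ is the linear space $\tilde Y\cap E=\PP(T_xY)$. So a general $\PP^c\subset E$ maps birationally onto $Z_x$.
\end{proof}

For $r=1$ the last paragraph is the argument of Ionescu and Naie for Theorem \ref{thmIN}.

\section{The main results in arbitrary dimension}

\subsection{Existence of the fibration}

\begin{lemma}\label{lemlinear}
Let $K(z)\subset L(z)\subset\C^n$ be subspaces of dimensions $r-1$ and $r$, depending holomorphically on a point $z$ of a ball in $\C^c$, where $c\geq 2$. Suppose that the derivatives $\partial_iL\in\Hom(L,\C^n/L)$ are linearly independent and vanish on $K$. Then $K(z)$ is constant.
\end{lemma}

\begin{proof}
Let $w$ be a local section of $L$ generating $L/K$. The vectors $\partial_iw$ are independent modulo $L$. For a section $\xi$ of $K$ we can write $\partial_i\xi=a_iw+k_i$, where $k_i$ is a section of $K$. Then $\partial_j\partial_i\xi\equiv a_i\partial_jw$ modulo $L$. The left side is symmetric in $i$ and $j$, so all the $a_i$ vanish.
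\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA},a)]
Suppose that $\varphi$ exists. Then $F_{x,y}$ depends only on $\varphi(x)$ and $\varphi(y)$, and we may choose $f$ with the same property. The functions in $\Lambda$ then factor through the curve $\varphi(Y)=\varphi(l)$, so they are determined by their restrictions to $l$. Lemma \ref{lemaffine} gives $h=1$.

Conversely, suppose that $\Lambda=\langle 1,u\rangle$ for a non-constant function $u$ on $Y$.

{\em Step 1: construction of the map.}
Write $u_\xi|_Y=A(\xi)u+B(\xi)$ with $A,B\in\Hom(T_xX,\C^c)$. Then $\kappa=\ker A$ has dimension at least $r$. By Propositions \ref{proplambda} and \ref{propsym} the pair is symmetric, $A$ is surjective, and
\[
V=\{au+b\mid a,b\in\C^c\}.
\]
The normal fields in $V$ which vanish at $y$ form the space $V_y=\{a(u-u(y))\}$. So the fibres of $u$ are the fibres of $y\mapsto V_y$. They depend only on $[Y]\in\sL$, and not on $x$. Put $K(y,Y)=\ker d_yu\subset T_yY$.

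By symmetry $[Y]$ is a general point of $Z_y$, and the tangent space of $Z_y$ there is $V_y$. In the direction of the normal field $a(u-u(y))$, the subspace $T_yY\subset T_yX$ has derivative $a\otimes d_yu$. If $c\geq 2$, Lemma \ref{lemlinear} shows that $K(y,Y)$ does not depend on $[Y]\in Z_y$. If $c=1$, the hyperplanes $T_yY$ form a pencil by Proposition \ref{propsym}, and $K(y,Y)$ is its base.

In both cases we get a distribution $K\subset T_X$ of rank $r-1$. The fibres of $u$ provide an algebraic integral variety through a general point. So $K$ is tangent to the fibres of a dominant rational map $\varphi:X\ra X'$ with irreducible general fibres, where $\dim X'=c+1$. The leaf $Y$ is the preimage of the curve $\varphi(l)$. By flattening and resolution we may choose $X'$ smooth and projective, and such that no divisor of $X$ is mapped into codimension two.

{\em Step 2: $\varphi$ is a submersion along $l$.}
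We may take for $u$ a component of some $u_\xi$, so that it is a function on $X$. The map $\psi=(f(x,\cdot),u):X\ra\C^{c+1}$ is constant on the general fibres of $\varphi$, so $\psi=\psi'\circ\varphi$. By Lemma \ref{lemaffine}, the function $u$ is a coordinate on $l\setminus\{x\}$. Hence $\psi$ is a submersion at every point of $l\setminus\{x\}$.

Let $D$ be a prime divisor in the critical locus of $\varphi$, and suppose that $D\cdot l>0$. As $x\notin D$, the curve $l$ meets $D$ at a general point $z$ of $D$. Then $\varphi(z)$ is a general point of $X'$ or of a divisor of $X'$. Since $\psi$ is regular at $z$, the map $\psi'$ is regular at $\varphi(z)$. So $\varphi$ is a submersion at $z$, a contradiction. As $l$ avoids subsets of codimension two, $\varphi$ is regular and submersive along $l$.

{\em Step 3: the image of $l$.}
We have $\ker d\varphi=\ker d\psi$ along $l\setminus\{x\}$, and we can vary $x$ on $l$. So $\varphi|_l$ is an immersion. It is birational onto its image because $u|_l$ has degree one. Let $N'$ be its normal bundle. The differentials of the $f_i(x,\cdot)$ form a frame of $N'^*$ on $l\setminus\{x\}$, and have simple poles at $x$ with independent residues. Thus $N'\simeq\sO(1)^{\oplus c}$.

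The deformations of $\varphi|_l$ which are immersions with this normal bundle form a smooth family of dimension $2c=\dim\sL$. So the curves $\varphi(Y)$ are dense in it. By Proposition \ref{propsym} exactly one of them joins two general points. The evaluation map at two distinct marked points is therefore \'etale and birational, hence injective. If $\varphi(y_1)=\varphi(y_2)$ for distinct $y_1,y_2\in l$, the markings $(z,y_1)$ and $(z,y_2)$ with $z\in l$ general would contradict injectivity. So $l'=\varphi(l)$ is a quasi-line, and $e(X',l')=1$.
\end{proof}

\subsection{Counterexamples}

If $r=1$, then $Y=l$ and $h=1$. If $c=1$, then $h=n-\dim\kappa$, which equals one for a symmetric pair. The following example completes the proof of Theorem \ref{thmA},b). Producing quasi-lines by blowing up an incidence condition is an idea of \cite[Sect.2]{IN03}.

\begin{example}\label{excounter}
Let $2\leq r\leq n-2$. Choose $a,b\geq 2$ with $a+b=n-r+2$, and put
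\[
T=\PP^a\times\PP^b\times(\PP^1)^{r-2}.
\]
Let $S\subset T$ be a general complete intersection of $r$ divisors of multidegree $(2,\ldots,2)$, and let $X=\Bl_ST$. The smooth rational curves of multidegree $(1,\ldots,1)$ which meet $S$ form an irreducible family of dimension $(2n+r-3)-(r-1)=2n-2$.

Two general points $x,y\in T$ determine a line in $\PP^a$ and a line in $\PP^b$, hence a subvariety $Y\simeq(\PP^1)^r$. It contains every curve of multidegree $(1,\ldots,1)$ through $x$ and $y$, and it meets $S$ transversally in finitely many points $p_i$. Choose coordinates on $Y$ with $x=(\infty,\ldots,\infty)$. Then the $p_i$ lie in $\C^r$, and the curves of multidegree $(1,\ldots,1)$ through $x$ become affine lines. So the members of our family through $x$ and $y$ are the lines $\langle y,p_i\rangle$.

Each of these lines meets $S$ in one reduced point. Its strict transform is very free, of anticanonical degree $(n+r)-(r-1)=n+1$, so it is a quasi-line. The leaf $F_{x,y}$ lies in $Y$ and is a cone with vertex at each $p_i$. These points affinely span $\C^r$. Indeed, no form of multidegree $(1,\ldots,1)$ vanishes on all of them, by the Koszul complex and the vanishing of $H^{j-1}(Y,\sO(1-2j,\ldots,1-2j))$ for $1\leq j\leq r$. Hence $F_{x,y}=Y$, and the pair is symmetric of rank $r$.

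If the fibration existed, all the spaces $T_xY$ would contain the tangent space to its fibre, which has dimension $r-1$. But their intersection has dimension $r-2$.
\end{example}

\begin{remark}
For $n=4$ and $r=2$ the singular locus of this foliation has dimension $r$ at $x$. So the value $r-1$ in \cite[Thm.1.6,b)]{BH11} cannot be increased.
\end{remark}

\subsection{Foliations of rank two}

Suppose that $r=2$, so that $e\geq 2$. The curve $\tilde l$ has self-intersection zero on $\tilde Y$. It is therefore a fibre of a fibration on a resolution of $\tilde Y$. We call the families obtained in this way the \emph{rulings} of $Y$. Each has one member through $y$, so there are exactly $e$ of them.

\begin{proposition}\label{proprank2}
Suppose that $r=2$ and $h\geq 2$. Then one of the following holds.
\begin{enumerate}
\item[(I)] The map $\lambda$ is birational onto $\PP^2$, the rulings become pencils of lines whose centres are not at infinity, and $(X,l)$ is symmetric.
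\item[(II)] The map $\lambda$ is birational onto $\PP^2$, the rulings become pencils of lines whose centres are at infinity, and $e_0=1$.
\item[(III)] We have $e=2$, and $Y$ with its rulings is birational to a smooth quadric in $\PP^3$. The map $\lambda$ is the embedding of this quadric or its projection from an outer point.
\end{enumerate}
\end{proposition}

\begin{proof}
The image of $\lambda$ contains lines and spans $\PP^h$, so it is a surface. General members of two different rulings meet transversally at general points of $Y$, and they map isomorphically onto distinct lines. So they meet exactly once. Hence two rulings identify $Y$ birationally with $\PP^1\times\PP^1$, and $\lambda$ is given by a subsystem of $|\sO(1,1)|$ of dimension $h\in\{2,3\}$.

If this subsystem has no base point, the members of every ruling have degree one for $\sO(1,1)$. This is case (III). Otherwise $\lambda$ is birational onto $\PP^2$. A ruling then becomes a family of lines with one member through a general point, that is, a pencil. The centres $p_1,\ldots,p_e$ are distinct. Since $U_2$ is irreducible, either all or none of them are at infinity.

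Suppose that all of them are. By Proposition \ref{proplambda},a), the point $\tilde l\cap E$ is mapped to the centre of the ruling of $l$. Two quasi-lines with the same general tangent direction at $x$ lie in the same leaf, and we have just seen that they belong to the same ruling. Since they meet on $\tilde Y$, they coincide. So $e_0=1$.

Suppose that none of them is. As $l$ moves in its ruling, the point $[v]=\tilde l\cap E$ describes a curve on which $f_0$ is constant, and $[0:(df_0)_v]$ describes the line at infinity. So in a suitable local parameter $t$ the map $(df_0)_{v(t)}$ is proportional to $A+tB$, with $A$ and $B$ constant. Both $v(t)$ and $v'(t)$ lie in its kernel. Differentiating $(A+tB)v(t)=0$ now gives $Bv(t)=0$, and hence $Av(t)=0$. Thus $A$ and $B$ vanish on the plane $\langle v,v'\rangle$.

For $\xi$ in this plane, Lemma \ref{lemaffine} shows that $u_\xi$ is constant on each line through the centre. But $u_\xi$ is an affine map on $\C^2$, and the centre lies in $\C^2$. So $u_\xi|_Y$ is constant. Hence $\dim\kappa=2$, and Proposition \ref{propsym} applies.
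\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} we may assume that $h\geq 2$. The map $\lambda$ is given by rational functions on $X$, so it is defined on the generic fibre of $X\ra Z_x$. In case (I) it follows that $X$ is birational to $Z_x\times\PP^2$, which is rational by Proposition \ref{propsym}. In case (II) we apply Theorem \ref{thmIN}.

In case (III) the generic fibre is birational over $\C(Z_x)$ to a smooth quadric surface: the image of $\lambda$, or a double plane branched along a conic. The map $\tilde X\ra Z_x$ is smooth at the generic point of $E$, so this quadric has a point over $\C(E)$. Thus $X$ is dominated by $E\times\PP^2$.
\end{proof}

\section{Classification in dimension three}

In this section $n=3$ and $r=2$. Then $h=3-\dim\kappa$ and $\dim\sL=h+1$. A ruling of $Y$ meets $E\simeq\PP^2$ along an irreducible curve $C$, and $(df_0)_v$ is the equation of the tangent line to $C$ at $[v]$. So Proposition \ref{proplambda},a) says that
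\begin{equation}\label{gauss}
\lambda|_C \text{ is the Gauss map of the plane curve } C .
\end{equation}

If $h=1$, Theorem \ref{thmA} gives a fibration onto a rational surface $X'$ with $l'^2=1$. The system $|l'|$ defines a birational morphism onto $\PP^2$ which takes $l'$ to a line. This is case a) of Theorem \ref{thmC}. We show that $h=2$ gives case b) and that $h=3$ gives case c).

\subsection{The cyclic quotients}

We recall some facts of twistor theory \cite{Pen76}, \cite{Hit82}, \cite[Sect.2]{Bel04}. Write $N_{l/X}=\sO(1)\otimes W$ with $\dim W=2$. The sections having a zero form the null cone of a holomorphic conformal structure on the fourfold $\sH$. The totally null planes are the $\alpha$-planes $H^0(N_{l/X}(-z))$, for $z\in l$, and the $\beta$-planes $H^0(\sO(1))\otimes w$, for $[w]\in\PP(W)$.

The Weyl tensor is a pair of binary quartics, one on each family of planes, and the first one vanishes. A totally null surface is totally geodesic, and its tangent planes are roots of the corresponding quartic. If the second quartic vanishes identically too, then $\sH$ is conformally flat, and an analytic neighbourhood of $l$ is isomorphic to a neighbourhood of a line in $\PP^3$.

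\begin{proposition}
If $h=2$, then case {\rm b)} of Theorem \ref{thmC} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{proplambda},b), all tangent lines of $C$ pass through the point $\PP(\kappa)$. So $C$ is a line, and $\lambda(C)$ is a point by \eqref{gauss}. The projection of a quadric from an outer point maps a ruling to the tangents of a conic, which have no common point. So we are in case (II) of Proposition \ref{proprank2}: the map $\lambda$ is birational onto $\PP^2$, and $e_0=1$.

{\em Step 1: conformal flatness.}
Since $\lambda$ depends only on $Y$, it makes sense to speak of the lines of $Y$. The pairs consisting of a general leaf and one of its lines form an irreducible variety $I$ of dimension $3+2=5$. Consider the map $U\ra I$ which sends $(l,x)$ to $(Y,l)$. The fibre of $Z\to\sL$ over $[Y]$ is a curve in $X$, and $l$ meets it in a finite set. So this map is generically finite, hence dominant.

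It follows that the general lines of $Y$ are quasi-lines, and form a surface $S_Y\subset\sH$. Moreover infinitely many of these surfaces pass through a general point of $\sH$. A first order deformation of a line in a plane has a zero, so $S_Y$ is totally null. Its tangent vectors are sections of the rank one subbundle of $N_{l/X}$ determined by $Y$, so its tangent planes are $\beta$-planes. A totally geodesic surface is determined by a tangent plane. Hence the second quartic has infinitely many roots, and $\sH$ is conformally flat.

A meromorphic function near a line in $\PP^3$ is rational \cite{HM68}. We thus get a dominant rational map $\pi:\PP^3\ra X$ which is \'etale along a general line and maps it isomorphically onto a quasi-line.

{\em Step 2: $\pi$ is a Galois cover.}
Take two preimages of a general point, and let $\gamma$ be the local isomorphism between their neighbourhoods with $\pi\circ\gamma=\pi$. Since $e_0=1$, a general quasi-line is determined by a tangent direction. So $\gamma$ maps lines to lines, and is a projective transformation. Therefore $X$ is birational to $\PP^3/G$ for a finite group $G\subset\mathrm{PGL}_4$. As $\pi$ is \'etale along a general line, no element of $G\setminus\{1\}$ fixes a plane pointwise, and $\PP^3/G\ra X$ is an equivalence of pairs.

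{\em Step 3: the group.}
Let $\hat x,\hat y$ be lifts of $x,y$. The quasi-lines through $x$ and $y$ are the images of the lines $\langle\gamma\hat x,\hat y\rangle$, so $|G|=e\geq 2$. The lift of $Y$ through $\hat y$ is a surface which is a cone with vertex at every point of $G\hat x$. As $\hat y$ is general, $G\hat x$ spans a line.

The lifts of the elements of $G$ span a semisimple algebra $R\subset\mathrm{End}(\C^4)$. Suppose that the simple summands of $\C^4$ have dimensions $d_i$ and multiplicities $m_i$. Then a general vector generates a submodule of dimension $\sum d_i\min(d_i,m_i)$. This number is two, while $\sum d_im_i=4$. So $R\simeq\C\oplus\C$. No plane is fixed, so $m_1=m_2=2$. Hence $\PP^3/G=J_e$.
\end{proof}

\subsection{The intersections of two quadrics}

Suppose now that $h=3$. Then $e=2$, and $\lambda$ maps $Y$ birationally onto a smooth quadric $\Sigma\subset\PP^3$. The lines of one ruling of $\Sigma$ are disjoint, so $\lambda(C)$ is a component of the section of $\Sigma$ at infinity. By \eqref{gauss} it is the dual curve of $C$, so it is not a line. Hence the section at infinity is a smooth conic, and both rulings meet $E$ along its dual conic $C$.

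Through a general point of $C$ there is one member of each ruling. Their strict transforms are not tangent, since $\lambda$ maps them isomorphically onto distinct lines. In particular $e_0=2$. Moreover the general fibre of $E\ra Z_x$ is $C$. So $Z_x$ is a rational curve, and the conics $C$ form a pencil.

The leaves of $\sF_x$ therefore form a pencil without fixed components, given by a plane $\sE_x\subset H^0(X,D)$. The line bundle $D$ does not depend on $x$, because $H^1(X,\sO_X)=0$. Put $\mu=D\cdot l$. The curve $\tilde l$ is disjoint from the strict transforms of the other general leaves, so these have multiplicity $\mu$ at $x$. A section of $D$ of larger multiplicity vanishes on all quasi-lines through $x$, so it is zero. Hence the leading forms at $x$ of the members of $\sE_x$ are the forms
\[
R\,q,
\]
where $q$ runs through the pencil of conics and $R$ is a fixed form of degree $\mu-2$. The main difficulty is to show that $R$ is constant.

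\begin{lemma}\label{lemM}
The space $M_x$ of sections of $D$ with multiplicity at least $\mu-1$ at $x$ has dimension five. It lies in the span of the $\sE_{x'}$, with $x'$ in any dense open set, and its restriction to $Y$ defines $\lambda$. The partial derivatives of all the forms $Rq$ span a space $J$ of dimension three.
\end{lemma}

\begin{proof}
Let $P_0$ be the equation of $Y$, and $P_1$ that of another general leaf. For $P\in M_x$, the restriction of $P/P_1$ to a general member of either ruling has at most a simple pole, located at $x$. So on $\Sigma$ its polar divisor is bounded by the conic at infinity, and $(P/P_1)|_Y\in\Lambda$. The kernel of this map $M_x\to\Lambda$ is $\C P_0$, so $\dim M_x\leq 5$. The terms of degree $\mu-1$ of the elements of $M_x$ therefore span a space of dimension at most three.

Differentiate a local section $x'\mapsto P_{x'}\in\sE_{x'}$ at $x$ in the direction $\xi$. If $P_x$ has leading form $Rq$, we get an element of $M_x$ whose term of degree $\mu-1$ is $-\partial_\xi(Rq)$. For smooth $q$ the curve $Rq=0$ is not a cone, so these terms span a space of dimension three. All the assertions follow.
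\end{proof}

\begin{lemma}\label{lemdouble}
Suppose that $\mu>2$. If the pencil of conics contains a double line $\theta^2$, then $\theta$ divides $R$.
\end{lemma}

\begin{proof}
Suppose not, and let $q$ be a smooth member. The form $R\theta^2$ is not a power of a linear form. So its partial derivatives span a subspace of $J$ of dimension at least two, and they are all divisible by $\theta$. By Euler's formula some partial derivative of $Rq$ is not divisible by $\theta$. So this dimension is exactly two. Hence $R\theta^2=0$ is a cone, that is, $R$ is a product of linear forms. Furthermore the restriction of $J$ to $\{\theta=0\}$ has dimension one.

Thus along $\{\theta=0\}$ the differential $d(Rq)$ is a multiple of a fixed covector $a$. Euler's formula gives
\[
\frac{dR}{R}+\frac{dq}{q}=\frac{\mu\, a}{a(v)}\qquad\text{in } T_x^*X, \text{ for } \theta(v)=0 .
\]
So on the line $\theta=0$ the form $Rq$ is a multiple of $a^\mu$, and $q$ has a double zero. At this zero $dq\neq 0$, so $dq/q$ has a double pole. The other two terms have at most simple poles, a contradiction.
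\end{proof}

\begin{lemma}\label{lemsmooth}
Suppose that $\mu>2$, and let $m$ be a general quasi-line. Then for \emph{every} $y\in m$ the rational map $y\mapsto\sE_y$ is regular at $y$, exactly one member $Y_y$ of the pencil $\sE_y$ contains $m$, and $Y_y$ is smooth at the general point of $m$.
\end{lemma}

\begin{proof}
The map is regular on an open set $X^\circ$ whose complement has codimension at least two, and $m\subset X^\circ$. For $y\in X^\circ$, the members of $\sE_y$ have multiplicity at least $\mu$ at $y$. On $\Gamma_y$ they give sections of a line bundle of degree zero on the fibres, so they descend to $\sH_y$. A local basis $P_0,P_1$ of $\sE$ thus gives local functions $g_0,g_1$ on $U$.

Let $B\subset U|_{X^\circ}$ be the locus where $g_0\,dg_1-g_1\,dg_0$ vanishes on the tangent space of $\sH_y$. The conclusion holds at all points $(m,y)\notin B$. So it is enough to show that $B$ contains no divisor.

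A divisor which does not dominate $X$ contains a component of some $\sH_y$. Then $P_0$ and $P_1$ would be proportional, which is absurd. A divisor which dominates $X$ gives a curve in $\sH_x$, for $x$ general. Its members sweep out a surface. Since $\sE_x$ has no fixed component, $g_0$ and $g_1$ do not both vanish along this curve. So after a change of basis $g_0$ vanishes doubly along it and $g_1$ does not vanish. The tangent map $\sH_x\to E$ is \'etale, so the same holds for the leading forms of $P_0$ and $P_1$ along a curve in $E$. This curve is a double line of the pencil of conics which does not divide $R$, contradicting Lemma \ref{lemdouble}.
\end{proof}

\begin{proposition}\label{propmu}
We have $\mu=2$.
\end{proposition}

\begin{proof}
Suppose that $\mu>2$, and fix a general quasi-line $m$. We count the surfaces $Y_y$, $y\in m$, through a general point $z$, and show that they come in pairs. Then we let $z$ tend to $m$.

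{\em Step 1: the count.}
The equations of the $Y_y$ form a section $P$ of $\sO(d)\boxtimes D$ on $m\times X$, for some $d$, with $P_y\neq 0$ for all $y$. Write $N_{m/X}=\sO(1)\otimes W$. The normal derivative of $P$ along $m\times m$ is a section of $\sO(d,\mu-1)\otimes W^*$ which vanishes to order $\mu-1$ on the diagonal. In an affine coordinate on $m$, its value at $(y,t)$ is therefore
\begin{equation}\label{normal}
(t-y)^{\mu-1}\beta(y),\qquad \beta\in H^0(m,\sO(d-\mu+1))\otimes W^* .
\end{equation}
By Lemma \ref{lemsmooth} the section $\beta$ has no zero.

Fix a general $x\in m$. For general $y\in m$, let $m_y$ be the second quasi-line through $x$ and $y$. It lies in $Y_y$, so its direction at $x$ modulo $T_xm$ is $\ker\beta(y)$. It is also the member through $y$ of the ruling of $Y_x$ opposite to $m$. So $y\mapsto[T_xm_y]$ maps $m$ birationally onto the conic $C$. The projection of $C$ from its point $[T_xm]$ is birational as well. Hence $y\mapsto\ker\beta(y)$ has degree one, and $d=\mu$.

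{\em Step 2: the pairing.}
The divisor $\{P=0\}\subset m\times X$ is reduced and irreducible, since its general fibre over $m$ is so and it contains no fibre $\{y\}\times X$. So for general $z\in X$ the equation $P_y(z)=0$ has $\mu$ distinct roots $y$, and each $(y,z)$ is a general point of this divisor.

Given a root $y$, let $m'$ be the member through $z$ of the ruling of $Y_y$ opposite to $m$. The corresponding lines of $\Sigma$ meet in one point, which gives a point $\iota(y)\neq y$ of $m\cap m'$. Now $m$ and $m'$ are the two quasi-lines through $y$ and $\iota(y)$. So they also lie in opposite rulings of $Y_{\iota(y)}$. Hence $\iota(y)$ is a root, with the same curve $m'$, and $\iota(\iota(y))=y$. Thus $\iota$ is an involution without fixed points on the set of roots.

{\em Step 3: the limit.}
Choose analytic coordinates $(t,s)\in\C\times\C^2$ centred at $x$, such that $m=\{s=0\}$ and $t$ restricts to the affine coordinate on $m$. Let $m_0$ be the second quasi-line tangent to $m$ at $x$. It is given near $x$ by $s=t^2w+O(t^3)$. We have $w\neq 0$, because $\tilde m$ and $\tilde m_0$ are not tangent.

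Fix a general vector $s_0\in\C^2$. Take general points $z_k=(t_k,\varepsilon_ks_k)$ with $t_k,\varepsilon_k\to 0$ and $s_k\to s_0$. By \eqref{normal},
\[
\varepsilon_k^{-1}P_y(z_k)\longrightarrow(-y)^{\mu-1}\beta(y)(s_0)
\]
as forms of degree $\mu$ in $y$. So all the roots but one tend to $x$. Since $\mu>2$, there are roots $y_k$ and $y_k'=\iota(y_k)$ which both tend to $x$. Let $m'_k\neq m$ be the corresponding quasi-line through $y_k$, $y'_k$ and $z_k$.

In $\Bl_\Delta(X\times X)$ the pair $(y_k,y'_k)$ tends to $(x,[T_xm])$. Near this point the map \eqref{etale} is a trivial double cover, with sheets through $m$ and $m_0$. Therefore $m'_k$ tends to $m_0$. Near $x$ it is a graph
\[
s=(t-y_k)(t-y'_k)\,w_k(t),
\]
where $w_k$ converges uniformly to a function with value $w$ at $0$. Since $z_k\in m'_k$, the vectors $s_k$ and $w_k(t_k)$ are proportional. In the limit $s_0\in\C w$, contrary to the choice of $s_0$.
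\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmC}]
By Proposition \ref{propmu}, the space $M_x$ consists of all the sections vanishing at $x$. So $h^0(X,D)=6$. Let $\Phi:X\ra X_0\subset\PP^5$ be the map defined by $|D|$. By Lemma \ref{lemM} it separates the general leaves of $\sF_x$ and is birational on each of them. Hence it is birational, and it is an isomorphism near the general point $x$.

{\em Step 1: the image.}
The pencil $\sE_x$ has no fixed component on $X_0$. Indeed, such a component would lie outside the open set over which $\Phi$ is an isomorphism. There are finitely many such surfaces, so one of them would be fixed for all general $x$. This is impossible, since the $\sE_x$ span $H^0(X,D)$ by Lemma \ref{lemM}.

Thus $\Phi(Y)$ is a hyperplane section of $X_0$. It has multiplicity two at $\Phi(x)$, and the projection from this point maps it birationally onto $\Sigma$. So $\deg X_0=4$.

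By \cite[Thm.1.2]{BS07}, a non-degenerate variety whose degree exceeds its codimension by two is either normal and arithmetically Gorenstein, or a birational projection of a variety of minimal degree from an outer point. The second alternative would give $h^0(X,D)\geq 7$. In codimension two, arithmetically Gorenstein varieties are complete intersections. So $X_0$ is a normal complete intersection of two quadrics.

{\em Step 2: the quasi-lines.}
We identify general points of $X$ with their images. The two quasi-lines through $x$ and $y$ map to conics. The line $\langle x,y\rangle$ is not contained in $X_0$. So the two conics span distinct planes, and both planes lie in the unique quadric $Q$ of the pencil which contains this line. As in Example \ref{exquadrics}, the quadric $Q$ is a general member of the pencil.

The tangent hyperplane of $Q$ at $x$ is a general member of $\sE_x$. Its leading form at $x$ is, up to a scalar, the quadratic form induced by $Q$ on $T_xX_0$. This form has rank three, so $Q$ has rank at least five. Suppose that the rank is five. By Bertini's theorem the vertex lies on $X_0$, so it is not on $\langle x,y\rangle$. Every plane in $Q$ contains the vertex, so only one of them contains $\langle x,y\rangle$, a contradiction.

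Thus $Q$ is smooth, and the two planes belong to its two different families. Since $\sH$ is irreducible, monodromy exchanges these families. So the discriminant is not a square, and by dimension our conics are those of Example \ref{exquadrics}. The general conic avoids the indeterminacy locus of $\Phi^{-1}$, and $l$ avoids that of $\Phi$. Hence $\Phi$ is an equivalence of pairs.
\end{proof}

\section{Enumeration of quasi-lines on threefolds}

Let $X_0$ be as in Theorem \ref{thmC},c), and let $S\subset X_0$ be an effective Weil divisor. In a general quadric of the pencil, $S$ has intersection number $S\cdot l$ with the planes of both families. The sum of two such planes is a linear section, so
\begin{equation}\label{degree}
\deg S=2\,S\cdot l .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
a) We have $h\geq 2$. By the proof of Theorem \ref{thmB}, the threefold $X$ is birational to a fibration in planes or in quadric surfaces over a rational curve. It is rational by Tsen's theorem.

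Put $d=H\cdot l$. We use the inequality $(A\cdot B^2)^3\geq A^3(B^3)^2$ for nef divisors on a threefold \cite[Thm.1.6.1]{Laz04}. In case b) of Theorem \ref{thmC}, resolve the map $\PP^3\ra X$ of degree $e$, and let $A$ and $B$ be the pull-backs of $H$ and of $\sO_{\PP^3}(1)$. We get $d^3\geq e\,H^3$. In case c), resolve $\Phi$, and let $A$ and $B$ be the pull-backs of $H$ and of $\sO_{X_0}(1)$. Then $A\cdot B^2=2d$ by \eqref{degree}, so $8d^3\geq 16H^3$. This is the required bound, since $e=2$. Equality holds for the hyperplane class of a smooth intersection of two quadrics.

b) Case a) of Theorem \ref{thmC} is excluded by \cite[Prop.1.8,b)]{BH11}: a symmetric pair with $r=n-1$ and Picard number one has $X\simeq\PP^2$. So $(X,l)$ is equivalent to $J_k$ or to $X_0$. Every prime divisor on $X$, on $J_k$ and, by \eqref{degree}, on $X_0$ meets the quasi-line. Hence the equivalence is an isomorphism in codimension one. Both sides are normal with ample anticanonical class, so it is an isomorphism. As $J_k$ is singular, $X$ is a smooth intersection of two quadrics.
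\end{proof}

\end{document}
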